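\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A sharp volume inequality for Bergman--Einstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ and $g$ be the Bergman kernel and metric of a convex domain in $\CC^n$ containing no complex line. We show that if $g$ is Einstein, or only has constant scalar curvature, then $\det g\le \frac{(n+1)^n\pi^n}{n!}K$. No boundary regularity or symmetry is assumed. The constant is that of the ball, and it is optimal for a given domain exactly when a ball occurs among its affine rescaling limits. For an arbitrary bounded domain on which $\det g/K$ is constant, we express the deficit in this inequality through the Bergman representative coordinate. If that coordinate is injective, the inequality holds, and equality characterizes the ball less a negligible set.
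\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Bergman metric, K\"ahler--Einstein metric, Bergman invariant, convex domain, Bergman representative coordinate.}
\footnotetext{Mathematics Subject Classification. Primary 32F45; Secondary 32Q20, 32A25, 32W20.}

\section{Introduction}

Lu's theorem \cite{Lu} singles out the ball among bounded domains by two properties of its Bergman metric: completeness and constant holomorphic sectional curvature. Dong and Wong \cite{DW} used the Bergman representative coordinate to treat incomplete metrics, and this case was settled for bounded domains in \cite{HL, ETX}. As pointed out in \cite{DW}, the problem behind these results is Yau's \cite{Yau}: describe the domains whose Bergman metric is Einstein.

Throughout, $n\ge2$. Let $K$ be the Bergman kernel of a domain $\Omega\subset\CC^n$ and let $g=(\partial_j\partial_{\bar k}\log K)$ be its Bergman metric. The Bergman invariant and its value on the unit ball $\mathbb B^n$ are
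$$
B_\Omega:=\frac{\det g}{K},\qquad c_n:=\frac{(n+1)^n\pi^n}{n!}.
$$
If $B_\Omega$ is constant, then $\mathrm{Ric}=-g$. Denote by $\mathcal C_n$ the class of convex domains in $\CC^n$ that contain no complex line. We call $\Omega'\in\mathcal C_n$ an \emph{affine limit} of $\Omega\in\mathcal C_n$ if $A_j\Omega\to\Omega'$ in the local Hausdorff sense for some invertible complex affine maps $A_j$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that the Bergman metric of $\Omega\in\mathcal C_n$ is Einstein or, more generally, has constant scalar curvature. Then the scalar curvature is $-n$, and
\begin{equation}\label{ineq}
B_\Omega\le c_n\quad\text{on }\Omega.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sup B_\Omega=c_n$;
\item[(ii)] some affine limit of $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{enumerate}
If $\mathrm{Aut}(\Omega)$ acts cocompactly, these conditions hold if and only if $\Omega$ is biholomorphic to $\mathbb B^n$.
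\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] A smoothly bounded pseudoconvex domain with Einstein Bergman metric is biholomorphic to the ball. For strongly pseudoconvex domains this is due to Fu and Wong \cite{FW}, Nemirovski and Shafikov \cite{NS}, and Huang and Xiao \cite{HX}. Hsiao, Huang and Li \cite{HHL} treated real-analytic boundaries, and with Shao \cite{HHLS} they completed the smooth case. These proofs start from a strongly pseudoconvex point, which forces $B_\Omega\equiv c_n$. A domain in $\mathcal C_n$ need not have such a point. According to \cite[\S1.1]{HHLS}, neither does the non-homogeneous Bergman--Einstein domain in $\CC^4$ recently proposed by Bakkacha.

\item[(b)] The closest earlier estimate known to us is \cite[Lemma 7]{HHLS}, which bounds $\inf B_\Omega$ when $\Omega$ can be rescaled to the product of a disc and a ball. Theorem \ref{main} does not come from comparison with a homogeneous model. Indeed, a convex domain may have no homogeneous affine limit, an example being the tube over a non-homogeneous divisible cone \cite{Be}.

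\item[(c)] For a bounded symmetric domain, $n!B_\Omega/\pi^n$ is the anticanonical degree of the compact dual. Thus \eqref{ineq} is a noncompact counterpart of the bound $(-K_X)^n\le(n+1)^n$ for K\"ahler--Einstein Fano manifolds. That bound was proved by Berman and Berndtsson \cite{BB} in the presence of a suitable circle action, and by Fujita \cite{Fu} in general. Our use of a one-parameter symmetry is in the spirit of \cite{BB}. Here the symmetry is produced by rescaling.
\end{enumerate}

Theorem \ref{main} is deduced from a statement with no curvature hypothesis.

\begin{theorem}\label{inf}
Every $\Omega\in\mathcal C_n$ satisfies $\inf B_\Omega\le c_n$. The inequality is strict unless some affine limit of $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{theorem}

The proof compares the growth of $\int\det g$ with that of $\int K$ near a piece of the boundary. Both are governed by the same Monge--Amp\`ere measure. This measure may be singular, but its mass cancels in the comparison.

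\medskip

Our third result concerns arbitrary bounded domains. Fix $p\in\Omega$ and choose linear coordinates with $g_{j\bar k}(p)=\delta_{jk}$. Off the zero set $A_p$ of $K(\cdot,p)$, the representative coordinate $T=(T_1,\dots,T_n)$ is given by
\begin{equation}\label{rep}
T_j(z):=\frac{\partial}{\partial\bar t_j}\Big|_{t=p}\log\frac{K(z,t)}{K(t,t)}.
\end{equation}
Put $\mathbf B:=\{\xi\in\CC^n:|\xi|^2<n+1\}$, a ball of volume $c_n$. As in \cite{ETX}, a relatively closed subset of a domain is \emph{negligible} if it has measure zero and all $L^2$ holomorphic functions on its complement extend across it.

\begin{theorem}\label{repr}
Let $\Omega\subset\CC^n$ be a bounded domain on which $B_\Omega$ is equal to a constant $c$. Let $p\in\Omega$, and let $\nu(\xi)$ be the number of solutions of $T(z)=\xi$ in $\Omega\setminus A_p$.
\begin{enumerate}
\item[1)] We have
\begin{equation}\label{deficit}
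c_n-c=\int_{\CC^n}\big(\mathbf 1_{\mathbf B}(\xi)-\nu(\xi)\big)\big(n+1-|\xi|^2\big)\,dV(\xi).
\end{equation}
\item[2)] Suppose that $T$ is injective on $T^{-1}(\mathbf B)$. Then $c\le c_n$. Equality holds if and only if $A_p=\emptyset$ and $T$ maps $\Omega$ biholomorphically onto $\mathbf B$ less a negligible set.
\end{enumerate}
\end{theorem}

Neither completeness nor pseudoconvexity is assumed here. The injectivity hypothesis holds for all bounded homogeneous domains \cite{IK}.

\begin{cor}\label{onepoint}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain with Einstein Bergman metric, whose boundary is smooth and strongly pseudoconvex near one point. Then $\Omega$ is biholomorphic to $\mathbb B^n$ less a relatively closed, possibly empty, pluripolar set if and only if its representative coordinate at some point is injective.
\end{cor}

These results fall short of a solution of Yau's problem. In particular, we have not been able to remove the injectivity hypothesis from Corollary \ref{onepoint}, nor cocompactness from the last assertion of Theorem \ref{main}.

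\section{Bergman potentials with a translation symmetry}

We use the following known facts.
\begin{enumerate}
\item[(F1)] Each $\Omega\in\mathcal C_n$ lies in $\{\im\ell_1>0,\dots,\im\ell_n>0\}$ for some complex affine coordinates $\ell_j$. Hence $\zeta_j:=1/(\ell_j+i)$ defines a biholomorphism $\zeta$ of $\Omega$ onto a bounded pseudoconvex domain. The Bergman metric of $\Omega$ is complete, and $K\to\infty$ at every point of $\partial\Omega$. See \cite{Fr, NP}.

\item[(F2)] Given $\Omega\in\mathcal C_n$ and $p_j\in\Omega$, there are invertible complex affine maps with $A_jp_j=0$ such that a subsequence of $A_j\Omega$ converges to some $\Omega'\in\mathcal C_n$ containing $0$ (Frankel \cite{Fr}). Whenever domains converge in $\mathcal C_n$, their Bergman kernels converge locally uniformly with all derivatives (see Zimmer \cite{Zi}).

\item[(F3)] Let $q$ be a local holomorphic peak point of a bounded pseudoconvex domain $\Omega$, and let $W$ be a neighbourhood of $q$. Then $K_{\Omega\cap W}/K_\Omega\to1$ at $q$. The same holds for the ratio of the Bergman metrics, uniformly in the direction \cite{Ho, Ni}.
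\end{enumerate}
By (F2), $B_\Omega$ lies between two positive constants when $\Omega\in\mathcal C_n$. An affine limit of an affine limit of $\Omega$ is again an affine limit of $\Omega$.

\medskip

Put $m=n-1$, write points as $(z,w)\in\CC^m\times\CC$, and let $s=\im w$. We say that $\Omega\in\mathcal C_n$ is in \emph{rigid position} if it is invariant under real translations of $w$, $0\in\partial\Omega$, and $(0,i)\in\Omega$. We assume this for the rest of the section.

Over each point $z$ of its projection $D\subset\CC^m$, the domain is a horizontal strip or half-plane with lower edge $s=F(z)$. The function $F$ is convex and $F(0)=0$, so it is finite and continuous on $D$. Set
$$
v:=s-F(z),\qquad \varphi:=\log K,\qquad y:=-\frac{\partial\varphi}{\partial s}.
$$
None of these functions depends on $\re w$. Since $\varphi_{ss}=4g_{w\bar w}>0$, the function $y$ is strictly decreasing in $s$.

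Fix $U=\{|z|<R\}$ with $\{|z|\le2R\}\subset D$, and $v_0\in(0,1/2)$ such that all slices over $\overline U$ have height greater than $2v_0$. Let
$$
P:=\{z\in\overline U,\ 0<v\le v_0\}.
$$
By convexity, the distance to $\partial\Omega$ is at least a constant multiple of $v$ on $P$. Together with (F1) this gives
\begin{equation}\label{crude}
C^{-1}\le K\le Cv^{-2n}\quad\text{on }P.
\end{equation}
The convexity of $\varphi$ in $s$, used between the levels $v=t/2$ and $v=t$, then yields
\begin{equation}\label{ybound}
y\le\Lambda(t):=C't^{-1}\log(1/t)\quad\text{on }P\cap\{v\ge t\}.
\end{equation}

For a continuous plurisubharmonic function $\psi$ of $z$, let $\MA(\psi)$ be its Monge--Amp\`ere measure \cite{BT}. It is normalized to be $\det(\psi_{j\bar k})\,dV(z)$ for smooth $\psi$. Let $\chi=\chi(z)\ge0$ be continuous with compact support in $U$, and put
$$
M:=\int\chi\,\MA(F),\qquad a_n:=\frac{(n-1)!}{4\pi^n}.
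$$
The symbol $\iint$ denotes integration with respect to $dv\,dV(z)$ over $\overline U\times(0,v_0]$, or over the indicated part of it. We write $|dz|_g^2=\sum_{j=1}^m|dz_j|_g^2$.

The first lemma is a local form of the Duistermaat--Heckman formula \cite{DH}. We prove it with Kiselman's partial Legendre transform \cite{Ki}.

\begin{lem}\label{DH}
As $r\to\infty$,
\begin{align}
\iint\chi\,(r-y)_+\det g&=\frac{M+o(1)}{4n(n+1)}\,r^{n+1},\label{DH1}\\
\iint_{\{y\le r,\ z\in\operatorname{supp}\chi\}}|dz|_g^2\,\det g&=O(r^{n-1}).\label{DH2}
\end{align}
\end{lem}

\begin{proof}
Fix $\lambda_0>1/v_0$ larger than the maximum of $y$ on $P\cap\{v=v_0\}$. For $\lambda\ge\lambda_0$ and $z\in\overline U$, define
$$
\psi_\lambda(z):=\min_{0<v\le v_0}(\varphi+\lambda s).
$$
Since $\varphi\to\infty$ as $v\to0$, the minimum is attained at the unique point where $y=\lambda$. By the implicit function theorem, its $s$-coordinate is smooth in $z$. In particular, $P\cap\{y\le\lambda_0\}$ is compact in $\Omega$ modulo translations. It contributes $O(r)$ to \eqref{DH1} and $O(1)$ to \eqref{DH2}.

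Differentiating $\varphi_s=-\lambda$ gives
$$
(\psi_\lambda)_{j\bar k}=\varphi_{j\bar k}-\varphi_{js}\varphi_{s\bar k}/\varphi_{ss}.
$$
This matrix, which we call $H_\lambda$, is the Schur complement of $g_{w\bar w}$ in $g$. Hence $\psi_\lambda$ is plurisubharmonic, and on $\{y=\lambda\}$ we have
\begin{equation}\label{schur}
\det g=\tfrac14\varphi_{ss}\det H_\lambda,\qquad |dz|_g^2=\operatorname{tr}H_\lambda^{-1}.
\end{equation}
Substituting $\lambda=y$ in each slice, we find that the left side of \eqref{DH1} equals
$$
\frac14\int_{\lambda_0}^r(r-\lambda)\Big(\int\chi\,\MA(\psi_\lambda)\Big)d\lambda+O(r).
$$
By \eqref{crude}, with the choice $v=1/\lambda$ for the upper bound, $-C\le\psi_\lambda-\lambda F\le C\log\lambda$. Thus $\psi_\lambda/\lambda\to F$ uniformly. The continuity of $\MA$ under uniform limits gives $\int\chi\,\MA(\psi_\lambda)=(M+o(1))\lambda^{n-1}$, and \eqref{DH1} follows.

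Finally, $\det H_\lambda\operatorname{tr}H_\lambda^{-1}$ is a constant multiple of the density of $(dd^c\psi_\lambda)^{m-1}\wedge dd^c|z|^2$. By the Chern--Levine--Nirenberg inequality its integral over $\operatorname{supp}\chi$ is $O(\lambda^{m-1})$. The same substitution gives \eqref{DH2}.
\end{proof}

On the Siegel half-space $\{s>|z|^2\}$ one has $vy\equiv n+1$. We measure the failure of this identity by
$$
\theta(x):=\int_{1/2}^1\alpha^{n+1}\Big(x-\frac{n+1}{\alpha}\Big)_+d\alpha+\int_1^2\alpha^{n+1}\Big(\frac{n+1}{\alpha}-x\Big)_+d\alpha .
$$
This function is continuous and nonnegative on $\mathbb R$, and it vanishes only at $x=n+1$.

\begin{lem}\label{upper}
Suppose that $B_\Omega\ge c>0$, and let $I(t):=\iint_{\{v>t\}}\chi K$. Then, as $t\to0$,
\begin{equation}\label{key}
t^nI(t)+\frac1t\iint_{\{v\le t/2\}}\chi\,v^{n+1}\theta(vy)\,K\le\frac{c_n}{c}\,a_nM+o(1).
\end{equation}
\end{lem}

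\begin{proof}
By \eqref{ybound}, $(2\Lambda(t)-y)_+\ge\Lambda(t)$ on $P\cap\{v>t\}$. Since $cK\le\det g$, formula \eqref{DH1} gives $I(t)=O(\Lambda(t)^n)$. In particular,
\begin{equation}\label{zero}
t^{n+1}I(t)\to0\quad\text{as }t\to0.
\end{equation}
Put $r=(n+1)/t$. In each slice, $\int_t^{v_0}yK\,dv=K|_{v=t}-K|_{v=v_0}\le K|_{v=t}$. Therefore
$$
\frac{d}{dt}\big(t^{n+1}I(t)\big)=t^{n+1}\Big(rI(t)-\int\chi\,K|_{v=t}\,dV(z)\Big)\le t^{n+1}\iint_{\{v>t\}}\chi\,(r-y)K.
$$
Write $(r-y)\mathbf 1_{\{v>t\}}=(r-y)_+-E_t$, where $E_t=(y-r)_+$ if $v>t$ and $E_t=(r-y)_+$ if $v\le t$. Using $cK\le\det g$ and \eqref{DH1} again, we get
$$
\frac{d}{dt}\big(t^{n+1}I(t)\big)+t^{n+1}\iint\chi E_tK\le\frac{(n+1)^nM}{4nc}+o(1)=\frac{c_n}{c}\,a_nM+o(1).
$$
Integrate from $0$ to $t$, using \eqref{zero}. At a point with $v\le t/2$, the substitution $u=\alpha v$ gives
$$
\int_0^tu^{n+1}E_u\,du\ge\int_{v/2}^{2v}u^{n+1}E_u\,du=v^{n+1}\theta(vy).
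$$
Division by $t$ yields \eqref{key}.
\end{proof}

The opposite estimate rests on a theorem of Berman, Boucksom and Witt Nystr\"om \cite[Theorem B]{BBW}, in the following special case. Let $Q$ be continuous on $\overline U$. Let $\Pi_k(z)$ be the reproducing kernel, on the diagonal, of the polynomials of degree at most $k$ in $L^2(U,e^{-kQ}dV)$. Then
\begin{equation}\label{BBW}
k^{-m}\,\Pi_k\,e^{-kQ}\,\mathbf 1_U\,dV\longrightarrow\pi^{-m}\MA(V_Q)\quad\text{weakly}.
\end{equation}
Here $V_Q$ is the regularized upper envelope of the plurisubharmonic functions on $\CC^m$ which are at most $Q$ on $\overline U$ and at most $\log(1+|z|^2)+O(1)$ everywhere.

\begin{lem}\label{lower}
Suppose that $0$ is a local holomorphic peak point of $\Omega$. For each $\varepsilon\in(0,1)$ there is $\rho\in(0,R)$ such that, whenever $\chi$ is supported in $\{|z|\le\rho\}$,
\begin{equation}\label{weyl}
\liminf_{t\to0}\ t^{n+1}\int\chi\,K|_{v=t}\,dV(z)\ge(1-\varepsilon)\,n\,a_nM.
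\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_U=\{z\in U,\ s>F(z)\}$. It contains the intersection of $\Omega$ with a small ball about $0$. By (F3) applied to $\zeta(\Omega)$, by monotonicity, and by translation invariance, there is $\rho$ such that $K\ge(1-\varepsilon)K_{\Omega_U}$ for $|z|\le\rho$ and $v\le\rho$. The Fourier transform in $\re w$ gives the standard formula (see \cite{Ha})
\begin{equation}\label{fourier}
K_{\Omega_U}=\frac1{4\pi}\int_0^\infty\tau\,K_\tau(z)e^{-\tau F(z)}\,e^{-\tau v}\,d\tau,
\end{equation}
where $K_\tau$ is the Bergman kernel of $U$ with weight $e^{-\tau F}$.

For large $L$, consider $\max\{F,\ \min_{\overline U}F+L\log(|z|^2/R^2)\}$ on $\{|z|<2R\}$. It equals $F$ on $\overline U$ and equals its second entry near $|z|=2R$. It therefore extends by that entry to a plurisubharmonic function on $\CC^m$. Hence $V_Q=Q$ on $U$ for $Q=F/L$.

If $k\le L\tau<k+1$, the extremal property of reproducing kernels gives
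$$
K_\tau e^{-\tau F}\ge e^{-(\operatorname{osc}_UF)/L}\,\Pi_k\,e^{-kQ}.
$$
Apply \eqref{BBW} and then let $L\to\infty$. We obtain
$$
\liminf_{\tau\to\infty}\tau^{-m}\int\chi K_\tau e^{-\tau F}dV\ge\pi^{-m}M.
$$
Since $\int_0^\infty\tau^ne^{-\tau t}d\tau=n!\,t^{-n-1}$, inserting this in \eqref{fourier} proves \eqref{weyl}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{inf}}

We first show that the setting of Section 2 can always be reached, with $M>0$.

\begin{lem}\label{position}
Every domain in $\mathcal C_n$ has an affine limit $\Omega$ in rigid position such that $0$ is a holomorphic peak point of $\Omega$ and $0\in\operatorname{supp}\MA(F)$.
\end{lem}

\begin{proof}
The translations preserving a convex domain form a real vector space. Choose an affine limit $\Omega$ for which this space $\mathcal L$ has the largest dimension.

\smallskip
\emph{Step 1. We have $\Omega+\mathcal L+i\mathcal L=\CC^n$.}
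Otherwise this convex set lies in a half-space. There is then a nonzero complex linear function $\ell$, vanishing on $\mathcal L$, with $\ell(\Omega)\ne\CC$. The boundary of the convex planar domain $\ell(\Omega)$ is differentiable at some point, and dilations about that point converge to a half-plane. Hence there are complex affine functions $f_j$, constant along $\mathcal L$, with $\im f_j>0$ on $\Omega$ and $i\pm j\in f_j(\Omega)$. Choose $p_j\pm X_j\in\Omega$ with $f_j(p_j\pm X_j)=i\pm j$. Then $p_j\in\Omega$ and $f_j(p_j)=i$.

Apply (F2) to the points $p_j$, and let $A_j'$ be the linear part of $A_j$. We may assume that the subspaces $\mathcal L_j=A_j'\mathcal L$ converge to a subspace $\mathcal L_\infty$ of the same dimension. Translations in $\mathcal L_\infty$ preserve the limit domain.

The functions $f_j\circ A_j^{-1}$ equal $i$ at $0$ and have positive imaginary part on a fixed ball about $0$. Their linear parts are therefore bounded. These linear parts vanish on $\mathcal L_j$ and take the value $j$ at $A_j'X_j$. So the component $Y_j$ of $A_j'X_j$ orthogonal to $\mathcal L_j$ in $\mathbb R^{2n}$ satisfies $|Y_j|\to\infty$. Since $\pm Y_j\in A_j\Omega$, the limit domain contains a real line orthogonal to $\mathcal L_\infty$, and by convexity it is invariant along that line. This contradicts the maximality of $\dim\mathcal L$.

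\smallskip
\emph{Step 2. A peak point.}
With $\zeta$ as in (F1), put
$$
h=\zeta_1\cdots\zeta_n,\qquad G=(h,h\zeta_1,\dots,h\zeta_n).
$$
The map $G$ is an injective holomorphic immersion near $\overline\Omega$, and it tends to $0$ at infinity in $\overline\Omega$. Thus $u=|G|^2$ is strictly plurisubharmonic and attains its maximum over $\overline\Omega$ at a point $q$. No interior point is a maximum point. The function $\frac12\big(1+\langle G,G(q)\rangle/|G(q)|^2\big)$ peaks at $q$.

By Step 1, there is $e\in\mathcal L$ with $q+ie\in\Omega$. Choose affine coordinates in which $q=0$ and $e=(0,1)$. Then $\Omega$ is in rigid position.

\smallskip
\emph{Step 3. The support of $\MA(F)$.}
On the slice $z=0$, Hopf's lemma gives $u_s(0)<0$, while the derivative in $\re w$ vanishes. After replacing $w$ by $w$ plus a complex linear function of $z$, we may assume that $du(0)=-\kappa\,ds$ with $\kappa>0$. Then
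$$
u(z,0)-u(0)=\kappa H(z)+O(|z|^3),
$$
where $H$ is a strictly plurisubharmonic quadratic form. Since $F(z)=O(|z|)$ and $(z,iF(z))\in\partial\Omega$,
$$
0\ge u(z,iF(z))-u(0)=\kappa H(z)+O(|z|^3)-\kappa F(z)\big(1+O(|z|)\big).
$$
Hence $F\ge H-O(|z|^3)$. Choose $\delta>0$ so that $H-2\delta|z|^2$ is plurisubharmonic. For small $\rho$, we have $H-2\delta|z|^2+\delta\rho^2\le F$ on $\{|z|=\rho\}$. If $\MA(F)$ vanished on $\{|z|<\rho\}$, the comparison principle \cite{BT} would extend this inequality to $z=0$. That would give $\delta\rho^2\le F(0)=0$, which is false.
\end{proof}

Let $\Omega$ be in rigid position. Write $d\mu=K\,dV$, and let $\beta(p)$ be the ball of radius $1$ about $p$ for the Bergman distance.

\begin{lem}\label{compact}
There is $C\ge1$ such that for all $p\in P$ and $q\in\beta(p)$,
\begin{equation}\label{harnack}
\mu(\beta(p))\le C,\qquad C^{-1}\le\frac{v(q)}{v(p)}\le C,\qquad |z(q)-z(p)|\le C|dz|_g(p).
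\end{equation}
If no affine limit of $\Omega$ is biholomorphic to $\mathbb B^n$, then there is also $\eta>0$ such that
\begin{equation}\label{eta}
\int_{\beta(p)}\theta(vy)\,d\mu\ge\eta\quad\text{for all }p\in P.
\end{equation}
\end{lem}

\begin{proof}
Take any sequence $p_j\in P$, and let $A_j\Omega\to\Omega'$ as in (F2). Put $e_j=v(p_j)A_j'(0,1)$. The disc $\{\sigma e_j:|\sigma|<1\}$ lies in $A_j\Omega$, and $-ie_j$ is a boundary point. Since $\Omega'$ contains $0$ but no complex line, a subsequence of $e_j$ converges to some $e\ne0$. The domain $\Omega'$ is invariant along $\mathbb Re$, and $-ie\in\partial\Omega'$.

Use coordinates on $\Omega'$ with $e=(0,1)$, and define $F$, $v$, $y$ for $\Omega'$ by the same formulas as before. The function $v\circ A_j^{-1}/v(p_j)$ is the exit time from $A_j\Omega$ in the direction $-ie_j$. By convexity it converges locally uniformly to the function $v$ of $\Omega'$. By (F2), the functions $(vy)\circ A_j^{-1}$ converge locally uniformly to the function $vy$ of $\Omega'$.

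The Bergman metrics converge to a complete metric. Hence the sets $A_j\beta(p_j)$ eventually contain a fixed neighbourhood of $0$ and lie in a fixed compact subset of $\Omega'$. This gives the first two bounds in \eqref{harnack} along the subsequence. It also gives $|\ell(q)-\ell(p_j)|\le C|d\ell|_g(p_j)$ for all complex affine $\ell$ and $q\in\beta(p_j)$, and hence the third bound. Since the sequence was arbitrary, \eqref{harnack} follows.

Suppose now that the integrals in \eqref{eta} tend to $0$ along $p_j$. Then $vy=n+1$ on an open subset of $\Omega'$. So $F=s-(n+1)/y$ is real-analytic on an open set of points $z$, and there $K_{\Omega'}=f(z)v^{-n-1}$ with $f$ positive and real-analytic. By analyticity in $s$, this formula holds on the whole of each such slice. By \eqref{schur},
$$
B_{\Omega'}=\frac{n+1}{4f}\,\det\big((n+1)F_{j\bar k}+v\,(\log f)_{j\bar k}\big).
$$
As $B_{\Omega'}$ has a positive lower bound, letting $v\to0$ shows that $(F_{j\bar k})$ is positive definite.

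Move one of these boundary points to the origin, and remove the linear part of $F$ by a complex linear change of $w$. The dilations $(z,w)\mapsto(\lambda z,\lambda^2w)$, $\lambda\to\infty$, then produce the affine limit
$$
\Big\{\im w>\sum F_{j\bar k}(0)z_j\bar z_k+\re\sum F_{jk}(0)z_jz_k\Big\}.
$$
This domain is biholomorphic to $\mathbb B^n$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
Let $c=\inf B_\Omega>0$. The bound $B\ge c$ passes to affine limits, and so does the property of having no ball as an affine limit. We may thus assume that $\Omega$ is as in Lemma \ref{position} and that $B_\Omega\ge c$. Fix $U$ and $v_0$.

Given $\varepsilon\in(0,1/2)$, take $\rho$ from Lemma \ref{lower}, and let $\chi=\chi_0^2$ with $\chi_0=(\rho-|z|)_+$. Then $M>0$. Integration of \eqref{weyl} gives
\begin{equation}\label{Ilower}
\liminf_{t\to0}t^nI(t)\ge(1-\varepsilon)a_nM.
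\end{equation}
By \eqref{key}, $1-\varepsilon\le c_n/c$. Letting $\varepsilon\to0$ proves that $c\le c_n$.

Assume now that no affine limit is biholomorphic to $\mathbb B^n$. Let $C$ and $\eta$ be as in Lemma \ref{compact}; they do not depend on $\varepsilon$. Put
$$
S_t=\{|z|<\rho,\ t\le v\le2t\},\qquad S_t'=S_t\cap\{\chi_0\ge2C|dz|_g\}.
$$
By \eqref{weyl}, $\iint_{S_t}\chi K\ge(\frac38a_nM-o(1))t^{-n}$. On $S_t\setminus S_t'$ we have $\chi\le4C^2|dz|_g^2$. Thus \eqref{ybound} and \eqref{DH2} show that this part contributes $O(\Lambda(t)^{n-1})=o(t^{-n})$. For small $t$ it follows that
\begin{equation}\label{good}
\iint_{S_t'}\chi K\ge\tfrac14a_nM\,t^{-n}.
\end{equation}

If $p\in S_t'$ and $q\in\beta(p)$, then \eqref{harnack} gives $\chi(q)\ge\chi(p)/4>0$ and $t/C\le v(q)\le2Ct$. For small $t$ this implies $q\in P$, so $\mu(\beta(q))\le C$. Multiply \eqref{eta} by $\chi(p)$ and integrate with respect to $d\mu(p)$ over $S_t'\cap\{0\le\re w<1\}$. The resulting integrand in $(p,q)$ is invariant under simultaneous integer translations of $w$. So the restriction on $\re w$ may be imposed on $q$ instead of $p$. Fubini's theorem and \eqref{good} give
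$$
\tfrac14\eta\,a_nM\,t^{-n}\le4C\iint_{\{t/C\le v\le2Ct\}}\chi\,\theta(vy)K.
$$
With $t'=4Ct$, we conclude that
$$
\frac1{t'}\iint_{\{v\le t'/2\}}\chi\,v^{n+1}\theta(vy)K\ge\eta'a_nM,\qquad \eta':=\frac{\eta}{64\,C^{n+3}}.
$$
Now \eqref{key} and \eqref{Ilower} yield $1-\varepsilon+\eta'\le c_n/c$. Letting $\varepsilon\to0$, we get $c\le c_n/(1+\eta')<c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta=g^{\bar kj}\partial_j\partial_{\bar k}$, and let $S=-\Delta\log\det g$ be the scalar curvature. Since $\Delta\log K=n$,
\begin{equation}\label{laplace}
\Delta\log B_\Omega=-S-n.
\end{equation}
This equation holds, with the same constant $S$, on every affine limit.

Apply (F2) to a sequence along which $B_\Omega$ tends to its supremum. We obtain an affine limit $\Omega'$ on which $B_{\Omega'}$ has an interior maximum equal to $\sup B_\Omega$. Hence $-S-n\le0$. A sequence tending to the infimum gives the reverse inequality, so $S=-n$. By \eqref{laplace} and the strong maximum principle, $B_{\Omega'}\equiv\sup B_\Omega$. Theorem \ref{inf}, applied to $\Omega'$, now gives \eqref{ineq} and the implication (i) $\Longrightarrow$ (ii). The converse follows from (F2) and \eqref{ineq}.

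Finally, suppose that (ii) holds and that $\mathrm{Aut}(\Omega)$ acts cocompactly. By (F2) there are points $p_j$ such that the holomorphic sectional curvature tends to $-2/(n+1)$ uniformly on $\beta(p_j)$. After applying automorphisms, we may assume that $p_j$ converges in $\Omega$. The curvature is then constant on an open set, and hence everywhere by analyticity. By (F1) and Lu's theorem, $\Omega$ is biholomorphic to $\mathbb B^n$. Conversely, a domain biholomorphic to $\mathbb B^n$ satisfies (i).
\end{proof}

\section{Proofs of Theorem \ref{repr} and Corollary \ref{onepoint}}

Identity \eqref{jac} below is the Einstein equation written in Bochner coordinates. It was used for compact manifolds by Hulin \cite{Hu} and by Arezzo and Loi \cite{AL}. We combine it with the reproducing property of $K$.

\begin{proof}[Proof of Theorem \ref{repr}]
1) The equation $B_\Omega=c$ reads $\det(KK_{j\bar k}-K_jK_{\bar k})=cK^{2n+1}$ on the diagonal. Both sides are holomorphic in $(z,\bar t)$, so it holds on all of $\Omega\times\Omega$. Taking $t=p$ and using \eqref{rep}, we get
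\begin{equation}\label{jac}
\det T'(z)=c\,K(z,p),\qquad z\in\Omega\setminus A_p.
\end{equation}
The normalization $g_{j\bar k}(p)=\delta_{jk}$ gives $K(p,p)=1/c$. The function $K(\cdot,p)T_j$ is a linear combination of $K(\cdot,p)$ and $K_{\bar j}(\cdot,p)$. By the reproducing property,
$$
\|K(\cdot,p)\|^2=\frac1c,\qquad \|K(\cdot,p)T_j\|^2=\Big(K_{j\bar j}-\frac{|K_j|^2}{K}\Big)(p,p)=\frac1c .
$$
The change of variables formula and \eqref{jac} turn these equalities into
$$
\int\nu\,dV=c,\qquad\int|\xi|^2\nu\,dV=nc.
$$
Hence $\int(n+1-|\xi|^2)\nu\,dV=c$. On the other hand, $\int_{\mathbf B}(n+1-|\xi|^2)\,dV=c_n$. Subtraction gives \eqref{deficit}.

\medskip

2) By hypothesis $\nu\le1$ on $\mathbf B$, so the integrand in \eqref{deficit} is nonnegative everywhere. Thus $c\le c_n$.

Suppose that $c=c_n$. Then $\nu=\mathbf 1_{\mathbf B}$ almost everywhere. By \eqref{jac}, $T$ is an open map. It therefore maps $\Omega\setminus A_p$ biholomorphically onto a domain $G\subset\mathbf B$ of full measure. Analytic sets are removable for $L^2$ holomorphic functions, so $B_G\equiv c_n$. Since $T(p)=0$ and $\det T'(p)=1$, we also have $K_G(0,0)=1/c_n=K_{\mathbf B}(0,0)$.

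The function $u=\log(K_G/K_{\mathbf B})$ is nonnegative on $G$, vanishes at $0$, and satisfies
$$
u=\log\det g_G-\log\det g_{\mathbf B}=\sum b^{\bar kj}u_{j\bar k},\qquad b:=\int_0^1\big(tg_G+(1-t)g_{\mathbf B}\big)^{-1}dt.
$$
The strong maximum principle gives $u\equiv0$. Restriction embeds the Bergman space of $\mathbf B$ isometrically in that of $G$. As the kernels agree, this embedding is onto. So $\mathbf B\setminus G$ is negligible.

Because $\Omega$ is bounded, the components of $T^{-1}$ are in $L^2(G)$. They extend to a holomorphic map $\Psi:\mathbf B\to\CC^n$. The bounded map $T$ extends across $A_p$, and the extension takes values in $\mathbf B$ by the maximum principle. Then $\Psi\circ T=\mathrm{id}$ on all of $\Omega$, so $\det T'$ has no zero. By continuity \eqref{jac} holds on $\Omega$, whence $A_p=\emptyset$.

The converse follows from the biholomorphic invariance of $B_\Omega$.
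\end{proof}

\begin{proof}[Proof of Corollary \ref{onepoint}]
Under these hypotheses $B_\Omega\equiv c_n$; see \cite{FW, HHL}. We recall the reason. At the strongly pseudoconvex piece of the boundary, $B_\Omega\to c_n$ and the scalar curvature tends to $-n$. So the Einstein constant is $-1$, and $\log B_\Omega$ is pluriharmonic. Small analytic discs attached to that piece fill an open subset of $\Omega$, on which $B_\Omega=c_n$ by the maximum principle. Analyticity extends this to $\Omega$.

If some representative coordinate is injective, Theorem \ref{repr} identifies $\Omega$ with a pseudoconvex domain $G\subset\mathbf B$ whose complement in $\mathbf B$ is negligible. The kernel $K_G$ is bounded near each point of $\mathbf B\setminus G$. Pflug and Zwonek \cite{PZ} showed that the complement of a bounded pseudoconvex domain is pluripolar near any boundary point where its kernel stays bounded. Hence $\mathbf B\setminus G$ is pluripolar.

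Conversely, closed pluripolar sets are negligible, and representative coordinates change linearly under biholomorphisms. On the ball they are injective.
\end{proof}

\section{A result without global convexity}

Convexity is needed only near one boundary point.

\begin{pro}
Let $q$ be a local holomorphic peak point of a bounded pseudoconvex domain $\Omega\subset\CC^n$. Suppose that $\Omega$ is convex near $q$ in some holomorphic coordinates. Then $\inf B_\Omega\le c_n$. In particular, if $B_\Omega$ is constant, its value is at most $c_n$.
\end{pro}

\begin{proof}
In these coordinates, choose a small ball $W$ about $q$ such that $\Omega_0=\Omega\cap W$ is convex and the peak function is defined on $\overline{\Omega_0}$. Apply (F2) to $\Omega_0$ and a sequence $p_j\to q$, obtaining an affine limit $\Omega'$.

The maps $A_j^{-1}$ eventually send each compact subset of $\Omega'$ into the bounded set $\Omega_0$. Any limit of them sends $0$ to $q$, and is therefore constant by the maximum principle applied to the peak function. Thus $A_j^{-1}x\to q$ for every $x\in\Omega'$. By (F2) and (F3),
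$$
B_{\Omega'}(x)=\lim_jB_{\Omega_0}(A_j^{-1}x)=\lim_jB_\Omega(A_j^{-1}x)\ge\inf B_\Omega .
$$
Theorem \ref{inf}, applied to $\Omega'$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL} C. Arezzo and A. Loi, \emph{A note on K\"ahler--Einstein metrics and Bochner's coordinates}, Abh. Math. Sem. Univ. Hamburg 74 (2004).

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem{Be} Y. Benoist, \emph{Convexes divisibles I}, in: Algebraic Groups and Arithmetic, Tata Inst. Fund. Res., 2004.

\bibitem{BB} R. Berman and B. Berndtsson, \emph{The volume of K\"ahler--Einstein Fano varieties and convex bodies}, J. Reine Angew. Math. 723 (2017).

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011).

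\bibitem{DW} R. X. Dong and B. Wong, \emph{Bergman--Calabi diastasis and K\"ahler metric of constant holomorphic sectional curvature}, arXiv:2109.01282.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982).

\bibitem{ETX} P. Ebenfelt, J. N. Treuer and M. Xiao, \emph{A uniformization theorem for the Bergman metric with negative constant holomorphic sectional curvature} (2025); see also arXiv:2608.15998.

\bibitem{Fr} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables, I}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem{FW} S. Fu and B. Wong, \emph{On strictly pseudoconvex domains with K\"ahler--Einstein Bergman metrics}, Math. Res. Lett. 4 (1997).

\bibitem{Fu} K. Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018).

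\bibitem{Ha} F. Haslinger, \emph{Bergman and Hardy spaces on model domains}, Illinois J. Math. 42 (1998).

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).

\bibitem{HHL} C.-Y. Hsiao, X. Huang and X. Li, \emph{Localization of Bergman kernels and the Cheng--Yau conjecture on real analytic pseudoconvex domains}, arXiv:2604.05542.

\bibitem{HHLS} C.-Y. Hsiao, X. Huang, X. Li and G. Shao, \emph{$H$-extendible points and the Cheng--Yau conjecture}, arXiv:2612.27641.

\bibitem{HL} X. Huang and S.-Y. Li, \emph{Bergman metrics as pull backs of the Fubini--Study metrics}, with an appendix by J. N. Treuer; see also arXiv:2602.06813.

\bibitem{HX} X. Huang and M. Xiao, \emph{Bergman--Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries}, J. Reine Angew. Math. 770 (2021).

\bibitem{Hu} D. Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000).

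\bibitem{IK} H. Ishi and C. Kai, \emph{The representative domain of a homogeneous bounded domain}, Kyushu J. Math. 64 (2010).

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem{Lu} Q.-K. Lu, \emph{On K\"ahler manifolds with constant curvature}, Acta Math. Sinica 16 (1966).

\bibitem{NS} S. Nemirovski and R. Shafikov, \emph{Conjectures of Cheng and Ramadanov}, Russian Math. Surveys 61 (2006).

\bibitem{Ni} N. Nikolov, \emph{Localization of invariant metrics}, Arch. Math. 79 (2002).

\bibitem{NP} N. Nikolov and P. Pflug, \emph{Estimates for the Bergman kernel and metric of convex domains in $\CC^n$}, Ann. Polon. Math. 81 (2003).

\bibitem{PZ} P. Pflug and W. Zwonek, \emph{$L^2_h$-domains of holomorphy and the Bergman kernel}, Studia Math. 151 (2002).

\bibitem{Yau} S.-T. Yau, \emph{Problem section}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102, 1982.

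\bibitem{Zi} A. Zimmer, \emph{A gap theorem for the complex geometry of convex domains}, Trans. Amer. Math. Soc. 370 (2018).

\end{thebibliography}

\end{document}
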